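\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\Kb}{\overline K}

\begin{document}

\title{$\omega$-Lie algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
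We determine all $\omega$-Lie algebras which are not Lie algebras, over any field and in any
dimension, finite or infinite. They form four series, supplemented by exceptional algebras in
characteristics $2$ and $3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be an anticommutative algebra over a field $K$, with Jacobian
$J(x,y,z)=[[x,y],z]+[[y,z],x]+[[z,x],y]$. One says that $L$ is an \textit{$\omega$-Lie algebra}
when the \textit{$\omega$-Jacobi identity}
\begin{equation}\label{jacobi}
J(x,y,z)=\omega(x,y)z+\omega(y,z)x+\omega(z,x)y
\end{equation}
holds for some bilinear form $\omega$ on $L$.

The notion is due to Nurowski \cite{N}, who listed the real algebras of dimension $3$. The
structure theory was founded by Zusmanovich \cite{Z}. His main theorem concerns
finite-dimensional non-Lie $\omega$-Lie algebras in characteristic $\ne2,3$. Such an algebra is
$3$-dimensional, or has a Lie subalgebra of codimension $1$ of a special kind, or has an almost
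abelian $\Ker\omega$ of codimension $2$; in each case it contains an abelian subalgebra of
codimension $\le3$. He doubted that a reasonable classification exists, and asked about
characteristics $2$ and $3$ and about infinite-dimensional algebras \cite[Questions 1 and 3]{Z}.

The later classification results known to us are all finite-dimensional. Dimension $3$ is treated
in \cite{CLZ} and, over algebraically closed fields of characteristic $\ne2$, in \cite{CRZ}.
Y.~Chen and Zhang \cite{CZ} classified the complex algebras of dimension $4$. In the revised
version of that paper they show that in characteristic zero $\omega$ has rank $2$ and simple
algebras have dimension $3$. Z.~Chen, Ni and Yu \cite{CNY}, starting from Zusmanovich's theorem,
distributed the complex algebras of dimension $\ge5$ into six families of multiplication tables,
without deciding which tables give isomorphic algebras.

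Here we remove all assumptions on the field and on the dimension. In outline, the result is this.
In characteristic $\ne2,3$ every non-Lie $\omega$-Lie algebra belongs to exactly one of four
explicit series, and has an abelian subalgebra of codimension $2$. Characteristic $3$ adds just one
simple algebra of dimension $5$, together with its forms. Characteristic $2$ adds one simple
algebra of dimension $6$ with its forms, all non-Lie $4$-dimensional algebras with traceless
multiplications, and abelian extensions of the latter. In particular, the main theorem of
\cite{Z} does not extend to either of the two excluded characteristics. We determine the
isomorphisms between the listed algebras, except within the last family. One of the four series
is parametrized by arbitrary modules over the Weyl algebra or over the nonabelian $2$-dimensional
Lie algebra, and there the answer is given in terms of isomorphism of modules.

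For finite-dimensional complex algebras, the four series amount to the families of \cite{CNY}
regrouped and freed of redundant parameters. Our main tool is Zusmanovich's identity in four
variables. We also use the trace formula and the action of $\Ker\omega$ on $L/\Ker\omega$, on
which the revised version of \cite{CZ} is based. The argument there starts by dividing a trace by
$\dim L-2$, which is not possible in our generality. The exceptional simple algebras occur in
dimensions where this number vanishes in $K$.

In \S\ref{sec-tools} we collect the general facts needed later. The four series are constructed in
\S\ref{sec-series} and the exceptional algebras in \S\ref{sec-exc}. The next three sections show
that nothing else exists, according as the rank of $\omega$ is $2$, is $4$, or is larger.
Isomorphisms are the subject of \S\ref{sec-iso}. The main theorems are stated in
\S\ref{sec-main}, and \S\ref{sec-quest} records what remains open.

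\section*{Notation and conventions}

The field $K$ is arbitrary, $p\ge0$ is its characteristic and $\Kb$ its algebraic closure. Vector
spaces may be infinite-dimensional. Anticommutativity means $[x,x]=0$. Unlike \cite{Z}, we write
$\ad x$ for the left multiplication $y\mapsto[x,y]$. In finite dimension we put
$\tau(x)=\tr\ad x$. An algebra is \textit{perfect} if $[L,L]=L$.

Algebras of dimension $\le2$ are Lie algebras. If $\dim L\ge3$, then (\ref{jacobi}) shows that
$\omega$ is alternating and is determined by the multiplication. So \textit{non-Lie} means that
$\dim L\ge3$ and $\omega\ne0$. For an alternating $\omega$ it suffices to check (\ref{jacobi}) on
triples of distinct basis vectors, and this may be done over $\Kb$.

The \textit{rank} of $\omega$ is the codimension of $\Ker\omega=L^\perp$. A \textit{hyperbolic
pair} is a pair $x,y$ with $\omega(x,y)=1$, and a subspace $W$ is \textit{isotropic} if
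$\omega(W,W)=0$. If there is an isotropic subspace of codimension $c$, then $\rank\omega\le2c$. In
particular, if $\rank\omega\ge4$, every vector is orthogonal to some hyperbolic pair.

Alternating forms are multiplied by the shuffle product $\wedge$, and $d$ is the
Chevalley--Eilenberg operator, with the sign chosen so that
$$
d\xi(x,y)=\xi([x,y]),\qquad
d\alpha(x,y,z)=\alpha([x,y],z)+\alpha([y,z],x)+\alpha([z,x],y).
$$
For any anticommutative algebra, $d$ is an antiderivation. We put $\varphi=d\omega$. In
multiplication tables, products which are neither listed nor given by anticommutativity are zero,
and the same goes for values of $\omega$.

\section{Ideals and identities}\label{sec-tools}

In this section $L$ is an $\omega$-Lie algebra of dimension $\ge3$. The first two lemmas are from
\cite[\S3]{Z}, and the third is from \cite[\S2]{CZ}. We include proofs, since the standing
assumptions of those papers differ from ours.

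\begin{lemma}\label{ideals}
A proper ideal of $L$ is isotropic, and an ideal of codimension $>1$ lies in $\Ker\omega$. Hence
$L$ is perfect if $[L,L]$ is not isotropic. If $\rank\omega\ge4$, then $L$ is perfect and all its
proper ideals lie in $\Ker\omega$.
\end{lemma}

\begin{proof}
If $I$ is an ideal and $x\in I$, then $\omega(x,y)z+\omega(z,x)y\in I$ by (\ref{jacobi}). Take
first $y\in I$, $z\notin I$, and then $y,z$ independent modulo $I$. If $\rank\omega\ge4$, there is
no isotropic hyperplane, and so no ideal of codimension $1$.
\end{proof}

\begin{lemma}
For every linear form $\xi$ on $L$,
\begin{equation}\label{four-dual}
\omega\wedge d\xi=\varphi\wedge\xi .
\end{equation}
Equivalently, for all $x,y,z,w\in L$,
\begin{multline}\label{four}
\omega(x,y)[z,w]+\omega(y,z)[x,w]+\omega(z,x)[y,w]\\
+\omega(z,w)[x,y]+\omega(x,w)[y,z]+\omega(y,w)[z,x]\\
=\varphi(x,y,z)w-\varphi(x,y,w)z-\varphi(y,z,w)x-\varphi(z,x,w)y .
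\end{multline}
\end{lemma}

\begin{proof}
Identity (\ref{jacobi}) says that $d^2\xi=\omega\wedge\xi$. As $d^2$ is a derivation,
$d^2\alpha=2\omega\wedge\alpha$ whenever $\alpha$ is a sum of products of two linear forms. This
extends to every $2$-form $\alpha$, because the value of either side on given vectors depends only
on the restriction of $\alpha$ to a finite-dimensional subspace. Therefore
$2\omega\wedge d\xi=d^3\xi=\varphi\wedge\xi+\omega\wedge d\xi$.
\end{proof}

\begin{lemma}\label{trace}
If $\dim L=n<\infty$, then $d\tau=(n-2)\omega$. In any dimension, if $p\ne2$ and
$\omega=d\lambda$ for some linear form $\lambda$, then $\rank\omega\le2$.
\end{lemma}

\begin{proof}
Regard both sides of (\ref{jacobi}) as operators applied to $z$. The left one is
$\ad[x,y]-[\ad x,\ad y]$, and the right one has trace $(n-2)\omega(x,y)$.

If $\omega=d\lambda$, then $\varphi=\omega\wedge\lambda$, and (\ref{four-dual}) with $\xi=\lambda$
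gives $\omega\wedge\omega=0$. But on two mutually orthogonal hyperbolic pairs $\omega\wedge\omega$
takes the value $2$.
\end{proof}

The next lemma replaces \cite[Lemma 5.1]{Z}, whose proof divides by $2$ and by $3$.

\begin{lemma}\label{plane}
Let $\Pi$ be an isotropic plane such that $\Pi^\perp$ is not isotropic and $\dim\Pi^\perp\ge5$.
Then $\Pi$ is a subalgebra.
\end{lemma}

\begin{proof}
Let $x,y$ be a basis of $\Pi$ and $z,w$ a hyperbolic pair in $\Pi^\perp$. By (\ref{four}),
$[x,y]\in\Pi+Kz+Kw$. Choose $u\in\Pi^\perp\setminus\Pi$ orthogonal to $z$ and $w$. The same
conclusion holds for the hyperbolic pairs $z+u,w$ and $z,w+u$. Since $x,y,z,w,u$ are independent,
the three subspaces so obtained intersect in $\Pi$.
\end{proof}

For $h\in\Ker\omega$, the $\omega$-Jacobi identity takes the form
\begin{equation}\label{der}
[h,[x,y]]=[[h,x],y]+[x,[h,y]]-\omega(x,y)h .
\end{equation}
So if $N=\Ker\omega$ is a subalgebra, then $L$ and $L/N$ are modules over the Lie algebra $N$. The
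representation of $N$ in $L/N$ will be denoted by $\rho$.

We use the term \textit{abelian extension} in the narrow sense of \cite[\S2]{Z}. Let $S$ be an
$\omega$-Lie algebra, $M\ne0$ a vector space, $\lambda$ a linear form on $S$, and
$c:S\times S\to M$ an alternating bilinear map. Define a multiplication on $S\oplus M$ by
\begin{equation}\label{ext}
[x+m,y+m']=[x,y]+c(x,y)+\lambda(x)m'-\lambda(y)m ,
\end{equation}
and extend $\omega$ so that $M\subseteq\Ker\omega$. Writing (\ref{jacobi}) for the triples $x,y,m$
and $x,y,z$, we see that it holds if and only if
\begin{equation}\label{cocycle}
d\lambda=\omega,\qquad dc=\lambda\wedge c .
\end{equation}
In that case $S\oplus M$ is called an abelian extension of $S$.

\begin{lemma}\label{scalar}
Let $M$ be a nonzero subspace of $\Ker\omega$ such that $[L,m]\subseteq Km$ for all $m\in M$. Then
$L$ is an abelian extension of $L/M$, and $\omega=d\lambda$ for a linear form $\lambda$ on $L$.
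\end{lemma}

\begin{proof}
Each nonzero vector of $M$ is an eigenvector of $\ad x$, so $\ad x$ acts on $M$ by a scalar
$\lambda(x)$. From $[m,m]=0$ we get $\lambda(M)=0$. Thus the multiplication has the form
(\ref{ext}).
\end{proof}

\section{Four series}\label{sec-series}

Every $3$-dimensional anticommutative algebra $S$ is an $\omega$-Lie algebra, since
(\ref{jacobi}) for a basis $e_1,e_2,e_3$ merely defines $\omega$. Write
$[e_i,e_j]=\sum_lG_{kl}e_l$, where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Then
\begin{equation}\label{tauG}
\tau(e_i)=G_{kj}-G_{jk},
\end{equation}
and $\omega=d\tau$ by Lemma \ref{trace}. Hence $S$ is perfect and non-Lie precisely when the matrix
$G$ is invertible and not symmetric. Such an $S$ is simple, because no algebra of dimension $1$ or
$2$ is perfect.

\begin{definition}\leavevmode
\begin{enumerate}
\item Let $\varepsilon\in\{0,1\}$, and let $X,Y$ be operators on a space $M\ne0$ such that
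$XY-YX=\varepsilon Y-1$. Then $\fA_\varepsilon(X,Y)=Kx\oplus Ky\oplus M$, with
$$
[x,y]=\varepsilon y,\qquad[x,m]=Xm,\qquad[y,m]=Ym .
$$
\item Let $D$ be an operator and $t$ a linear form on a space $P$, such that $t$ and $t\circ D$ are
linearly independent. Then $\fB(t,D)=Kx\oplus P$, with
\begin{equation}\label{B}
[a,b]=t(a)b-t(b)a,\qquad[x,a]=Da\qquad(a,b\in P).
\end{equation}
\item Let $X$ be an operator on a space $M$, and $0\ne m_0\in\Ker X$. Then
$\fC(X,m_0)=Ka\oplus Kx\oplus Ky\oplus M$, with
$$
[x,y]=a,\qquad[a,y]=y+m_0,\qquad[a,m]=m,\qquad[x,m]=Xm .
$$
\item Let $S$ be a $3$-dimensional perfect non-Lie algebra, $\tau$ its trace form as in
(\ref{tauG}), and $M$ any space, possibly zero. Then $\fD(S,M)=S\oplus M$, where $S$ is a
subalgebra and $[s,m]=\tau(s)m$.
\end{enumerate}
\end{definition}

In (i), $M$ is an arbitrary nonzero module over the first Weyl algebra if $\varepsilon=0$. If
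$\varepsilon=1$, the relation reads $[X,Y-1]=Y-1$, so $M$ is an arbitrary nonzero module over the
nonabelian $2$-dimensional Lie algebra.

\begin{proposition}\label{series}
All these algebras are non-Lie $\omega$-Lie algebras with $\rank\omega=2$.
\end{proposition}

\begin{proof}
In $\fA$ and $\fC$ put $\omega(x,y)=1$. In $\fA$ we have $J(x,y,m)=(\varepsilon Y-XY+YX)m=m$. In
$\fC$ we have $J(x,y,a)=a+Xm_0=a$, $J(x,y,m)=m$ and $J(a,x,m)=J(a,y,m)=0$. In both, $J$ vanishes
when two arguments lie in $M$. In $\fB$, the subspace $P$ is a Lie algebra and
$J(x,a,b)=t(Da)b-t(Db)a$, so we put $\omega(x,a)=t(Da)$. For $\fD$, conditions (\ref{cocycle})
hold with $\lambda=\tau$ and $c=0$.
\end{proof}

The series $\fA$ and $\fD$ need no cocycles, for the following reasons.

\begin{lemma}\label{split-A}
A non-Lie $\omega$-Lie algebra in which $\Ker\omega$ is an abelian ideal of codimension $2$
belongs to the series $\fA$.
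\end{lemma}

\begin{proof}
Put $M=\Ker\omega$. There is a hyperbolic pair $x,y$ with $[x,y]=\varepsilon y+c$, where
$\varepsilon\in\{0,1\}$ and $c\in M$. Let $X,Y$ be the restrictions of $\ad x,\ad y$ to $M$. By
(\ref{jacobi}), $XY-YX=\varepsilon Y-1$. Consequently
$$
[x+Xc,\,y+Yc]=\varepsilon y+c+(XY-YX)c=\varepsilon(y+Yc),
$$
and it remains to replace $x,y$ by $x+Xc$, $y+Yc$.
\end{proof}

\begin{lemma}\label{split-D}
An abelian extension $L=S\oplus M$ of a $3$-dimensional perfect non-Lie algebra $S$ is isomorphic
to $\fD(S,M)$.
\end{lemma}

\begin{proof}
Since $d\lambda=\omega=d\tau$ and $S$ is perfect, $\lambda=\tau$. Extend $\lambda$ by zero to $M$,
and put $[x,y]'=[x,y]-\lambda(x)y+\lambda(y)x$ on $L$. Then $[L,M]'=0$, so $W=[L,L]'$ has dimension
$\le3$. The subspace $W$ is closed under the new multiplication, and hence under the old one. By
(\ref{tauG}), the multiplication induced by the new one on $L/M$ has the matrix $G^{\mathsf T}$,
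which is invertible. So $W$ maps onto $L/M$, and is a subalgebra complementary to $M$.
\end{proof}

\section{Exceptional algebras}\label{sec-exc}

In characteristic $2$ and dimension $4$, the $\omega$-Jacobi identity follows from a linear
condition on the structure constants.

\begin{lemma}\label{dim4}
Let $p=2$ and let $L$ be a $4$-dimensional anticommutative algebra.
\begin{enumerate}
\item If $\tau=0$, then $L$ is an $\omega$-Lie algebra.
\item If $\tau\ne0$ and $L$ is a non-Lie $\omega$-Lie algebra, then $L$ belongs to $\fA$ or $\fB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation on a basis shows that $d\alpha=\tau\wedge\alpha$ for every $3$-form $\alpha$. Take
$\alpha=\xi\wedge d\xi$. As the square of any $2$-form is zero, we get
\begin{equation}\label{unimod}
\xi\wedge d^2\xi=\tau\wedge\xi\wedge d\xi .
\end{equation}

(i) By (\ref{unimod}), the bilinear map $(\xi,\eta)\mapsto d^2\xi\wedge\eta$ is alternating. The
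pairing $\Lambda^2L^*\times\Lambda^2L^*\to\Lambda^4L^*$ is nondegenerate, so there is a $2$-form
$\omega$ with $d^2\xi\wedge\eta=\omega\wedge\xi\wedge\eta$ for all $\xi,\eta$. Then
$d^2\xi=\omega\wedge\xi$, which is (\ref{jacobi}).

(ii) By Lemma \ref{trace}, $d\tau=0$, so $P=\Ker\tau$ is an ideal. The left-hand side of
(\ref{unimod}) is zero, so $\xi\wedge d\xi$ vanishes on $P$ for all $\xi$. This means that every
plane in $P$ is a subalgebra. Thus, for $0\ne a\in P$, the operator $\ad a$ acts on $P/Ka$ by a
scalar $t(a)$. Put $t(0)=0$. Multiplying the elements of a plane by a vector outside it, we see
that $t$ is linear. So the multiplication of $L$ has the form (\ref{B}), and
$\omega(x,a)=t(Da)$; in particular $t\circ D\ne0$. If $t$ and $t\circ D$ are independent, $L$
belongs to $\fB$. Otherwise $\Ker\omega=\Ker t$ is an abelian ideal, and Lemma \ref{split-A}
applies.
\end{proof}

\begin{definition}
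Let $p=2$. An algebra is of \textit{type $\fU$} if it is a $4$-dimensional non-Lie anticommutative
algebra with $\tau=0$, or an abelian extension of such an algebra.
\end{definition}

An example is
\begin{equation}\label{example}
\begin{gathered}{}
[e_1,e_2]=e_2,\qquad[e_2,e_3]=e_3,\qquad[e_3,e_4]=e_1,\\
[e_1,e_4]=[e_2,e_4]=e_4 .
\end{gathered}
\end{equation}
Here $\omega(e_1,e_2)=\omega(e_3,e_4)=1$. The form is nondegenerate, so the algebra is simple by
Lemma \ref{ideals}. Moreover, $\omega=d\lambda$ for $\lambda(e_1)=\lambda(e_2)=1$,
$\lambda(e_3)=\lambda(e_4)=0$. The abelian extensions with $c=0$ thus give algebras with
$\rank\omega=4$ in every dimension $>4$.

\begin{lemma}\label{perfect}
Let $L$ be a perfect non-Lie $\omega$-Lie algebra, and $M$ a subspace of $\Ker\omega$ such that
$[L,m]\subseteq Km$ for all $m\in M$. If $\dim L/M=3$, then $L$ belongs to $\fD$. If $\dim L/M=4$
and $p=2$, then $L$ is of type $\fU$.
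\end{lemma}

\begin{proof}
The quotient $S=L/M$ is perfect and non-Lie, and by Lemma \ref{scalar}, $L$ is $S$ or an abelian
extension of $S$. In the first case use Lemma \ref{split-D}. In the second, $d\tau=0$ on $S$ by
Lemma \ref{trace}, so $\tau=0$.
\end{proof}

The remaining two constructions involve a quadratic \'etale $K$-algebra $C$, that is, $K\times K$
or a separable quadratic extension of $K$. We write $c\mapsto\bar c$ for its nontrivial
automorphism, and $\Tr c=c+\bar c$.

\begin{definition}
Let $p=3$, $0\ne q\in K$ and $C=K[z]/(z^2-q)$. Then $\fT(q)=Kh\oplus C^2$, with
$$
[h,v]=zv,\qquad[u,v]=\Tr(\det(u,v))\,h\qquad(u,v\in C^2).
$$
\end{definition}

\begin{proposition}\label{T}
$\fT(q)$ is a simple $5$-dimensional $\omega$-Lie algebra with $\Ker\omega=Kh$.
\end{proposition}

\begin{proof}
Put $\beta(u,v)=\Tr\det(u,v)$, $\omega(u,v)=-\beta(zu,v)$ and $\omega(h,\cdot)=0$. Identity
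(\ref{der}) holds because $2=-1$. Over $\Kb$, the space $C^2$ is the $\beta$-orthogonal sum of the
two eigenspaces of $z$, both of dimension $2$. Let $e_1,e_2$ have eigenvalue $\mu$ and $f$ have
eigenvalue $-\mu$, where $\mu$ is either square root of $q$. Then
$$
J(e_1,e_2,f)=\beta(e_1,e_2)[h,f]=-\mu\beta(e_1,e_2)f=\omega(e_1,e_2)f .
$$
This proves (\ref{jacobi}). The line $\Ker\omega=Kh$ is not an ideal, so the algebra is simple by
Lemma \ref{ideals}.
\end{proof}

\begin{definition}
Let $p=2$, let $C$ be a quadratic \'etale algebra, and let $H$ be a hermitian $3\times3$ matrix
over $C$ with $\det H=1$. Then $\fO(C,H)$ is the $K$-algebra $C^3$ with
$$
[x,y]=\overline{H^{-1}(x\times y)},
$$
where $\times$ is the usual cross product of columns.
\end{definition}

This is the hermitian cross product from the well-known construction of octonion algebras on
$C\oplus C^3$; see \cite{J,T}.

\begin{proposition}\label{O}
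$\fO(C,H)$ is a simple $6$-dimensional $\omega$-Lie algebra with nondegenerate $\omega$. Over $\Kb$
it has a basis $e_1,e_2,e_3,f_1,f_2,f_3$ in which, for cyclic $(i,j,k)$,
\begin{equation}\label{splitO}
[e_i,e_j]=f_k,\qquad[f_i,f_j]=e_k,\qquad\omega(e_i,f_i)=1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\langle x,y\rangle=x^{\mathsf T}H\bar y$ and $\omega(x,y)=\Tr\langle x,y\rangle$. The form
$\omega$ is nondegenerate, it is alternating since $p=2$, and $\omega(z,[x,y])=\Tr\det(x,y,z)$.

Extend the scalars to $\Kb$, and let $\pi,\bar\pi$ be the primitive idempotents of $C$. The
subspaces $E=\pi C^3$ and $F=\bar\pi C^3$ are isotropic. Choose a basis $e_i$ of $E$ with
$\det(e_1,e_2,e_3)=\pi$, and let $f_i$ be the dual basis of $F$. The vectors $e_i+f_i$ are
orthonormal for $\langle\,,\rangle$. As $\det H=1$, their determinant has norm $1$, whence
$\det(f_1,f_2,f_3)=\bar\pi$. This gives (\ref{splitO}).

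Now $J(e_1,e_2,e_3)=0$, while $J(e_1,e_2,f_l)=[f_3,f_l]$ equals $e_2$, $e_1$, $0$ for $l=1,2,3$
respectively. These values agree with (\ref{jacobi}), and the other triples follow by symmetry.
Simplicity follows from Lemma \ref{ideals}.
\end{proof}

\section{Kernel of codimension 2}\label{sec-rank2}

\begin{proposition}\label{rank2}
A non-Lie $\omega$-Lie algebra $L$ with $\rank\omega=2$ belongs to one of the series $\fA$, $\fB$,
$\fC$, $\fD$, or is of type $\fU$.
\end{proposition}

The proof occupies this section. Put $N=\Ker\omega$. In view of Lemma \ref{dim4}, we assume
throughout that
\begin{equation}\label{excl}
p\ne2\quad\text{or}\quad\dim L\ne4 .
\end{equation}

\begin{lemma}
$N$ is a subalgebra, and for $t(h)=\tr\rho(h)$ we have
\begin{equation}\label{N}
[h,k]=t(h)k-t(k)h\qquad(h,k\in N).
\end{equation}
\end{lemma}

\begin{proof}
Fix a hyperbolic pair $x,y$ and independent $h,k\in N$. Let $v$ be the projection of $[h,k]$ to
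$Kx+Ky$ along $N$. Identity (\ref{four}) for $x,y,h,k$ reads
$$
[h,k]=\varphi(x,y,h)k-\varphi(x,y,k)h-v .
$$
Hence $2v=0$. If $p=2$, then $\dim L\ge5$ by (\ref{excl}), and Lemma \ref{plane} applies to
$Kh+Kk$. So $v=0$ in all cases. Finally,
$\varphi(x,y,h)=\omega([h,x],y)+\omega(x,[h,y])=\tr\rho(h)$.
\end{proof}

If $\rho=0$, then $N$ is an abelian ideal and Lemma \ref{split-A} applies. Otherwise the subspace
$P=N+[N,L]$ is either $L$ or a hyperplane. The next three lemmas cover these cases.

\begin{lemma}
If $P=L$, then $L$ belongs to $\fD$ or is of type $\fU$.
\end{lemma}

\begin{proof}
The subspace $[N,L]$ is not isotropic, so $L$ is perfect. We verify the conditions of Lemma
\ref{perfect} for $M=\Ker\rho$.

Fix $m\in M$. Then $[m,L]\subseteq N$ and $[n,m]=t(n)m$ for $n\in N$. Put $\sigma(u)=t([m,u])$;
this linear form vanishes on $N$. From $[m,[n,u]]=[n,[m,u]]+[[m,n],u]$ and (\ref{N}) we get
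\begin{equation}\label{sigma}
[m,[n,u]]=-\sigma(u)n\qquad(n\in N,\ u\in L).
\end{equation}

Suppose $\sigma\ne0$, and choose $x,y\notin N$ with $\sigma(x)=1$, $\sigma(y)=0$. Applying $t$ to
(\ref{sigma}) gives $\sigma([n,u])=-t(n)\sigma(u)$. As $\rho(n)$ has trace $t(n)$, it follows that
$[n,y]\equiv2t(n)y$ modulo $N$. Put $a=[m,x]$ and $b=[m,y]$, so that $t(a)=1$. By (\ref{der}) with
$h=m$, we have $[b,x]\equiv[a,y]\equiv2y$ modulo $N$. Now (\ref{sigma}) for the pairs $a,y$ and
$b,x$ gives $2b\equiv0$ and $2b\equiv-b$ modulo $Km$. So $b\in Km$, whence $[b,x]\in N$ and $p=2$.
Moreover, (\ref{sigma}) with $u=x$ shows that $N\subseteq[m,L]\subseteq Ka\oplus Km$. Thus
$\dim L=4$, contrary to (\ref{excl}).

Hence $\sigma=0$. As $L=N+[N,L]$, (\ref{sigma}) yields $[m,L]\subseteq Km$.

It remains to bound the dimension of $\mathfrak g=\rho(N)\subseteq\mathfrak{gl}_2$. By (\ref{N}),
$[A,B]=\tr(A)B-\tr(B)A$ in $\mathfrak g$, so the traceless part $\mathfrak g_0$ is commutative.
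The centralizer of a nonscalar $2\times2$ matrix $B$ is $K1+KB$. So if $\dim\mathfrak g_0\ge2$,
then $\dim\mathfrak g_0=2$ and $1\in\mathfrak g_0$, and $[A,1]=0$ shows that
$\mathfrak g=\mathfrak g_0$. Therefore $\dim\mathfrak g\le2$ in all cases, which is enough if $p=2$.

Let $p\ne2$ and suppose $\dim\mathfrak g=2$. Then $\dim\mathfrak g_0=1$, so $\mathfrak g$ has a
basis $A,B$ with $\tr A=1$, $\tr B=0$, $[A,B]=B$. We argue as in \cite[Lemma 3.1]{CZ}. Since
$\tr B^2=\tr(B[A,B])=0$, the matrix $B$ is nilpotent. Then $A$ preserves the line $\im B$, acts on
it by some $\alpha$, and acts on the quotient by $\alpha-1$. From $\tr A=1$ we get $\alpha=1$. So
$\im A\subseteq\im B$, contrary to $P=L$. Hence $\dim L/M=3$.
\end{proof}

If $P$ is a hyperplane, then $[P,P]=[N,P]\subseteq P$, and $\rho(n)$ acts on $L/P$ by $0$ and on
$P/N$ by $t(n)$.

\begin{lemma}
If $P$ is a hyperplane and $t=0$, then $L$ belongs to $\fD$ or is of type $\fU$.
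\end{lemma}

\begin{proof}
In characteristic zero this computation is that of \cite[Lemma 3.2]{CZ}. The algebra $N$ is
abelian, $[N,P]\subseteq N$, and $N=Kb\oplus M$, where $M=\Ker\rho$. Take $x\notin P$ and put
$y=[b,x]\in P\setminus N$. After rescaling $b$, we have $\omega(x,y)=1$. Define a linear form $s$
on $N$ by $s(b)=1$, $s(M)=0$, so that $[n,x]\equiv s(n)y$ modulo $N$. For $m\in M$ we have
$[m,y]=[b,[m,x]]=0$.

Put $c=[b,y]\in N$ and $\sigma(m)=s([m,x])$, and let $[x,y]\equiv\alpha x+\beta y$ modulo $N$.
Identity (\ref{der}) for $h=m$ and for $h=b$ gives
\begin{align}
\sigma(m)c-\alpha[m,x]&=m,\label{eq-m}\\
[x,c]-\alpha y-\beta c&=b.\label{eq-b}
\end{align}
Reducing (\ref{eq-b}) modulo $N$, we find $s(c)=-\alpha$. Applying $s$ to (\ref{eq-m}), we then
find $2\alpha\sigma=0$.

Suppose $\alpha=0$. Then $c\in M$, and applying $s$ to (\ref{eq-b}) gives $\sigma(c)=-1$. By
(\ref{eq-m}), $M=Kc$ and $-c=c\ne0$. This contradicts (\ref{excl}).

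So $\alpha\ne0$. Since $y\in[L,L]$ and $\omega([x,y],y)=\alpha$, the algebra is perfect. By
(\ref{eq-m}), $[L,m]\subseteq Km$ for all $m\in\Ker\sigma$. The codimension of $\Ker\sigma$ in $L$
is $3$, or else it is $4$ and $p=2$. Apply Lemma \ref{perfect}.
\end{proof}

\begin{lemma}
If $P$ is a hyperplane and $t\ne0$, then $L$ belongs to $\fB$ or $\fC$.
\end{lemma}

\begin{proof}
This time let $M=\Ker t\subset N$, which is abelian, and take $a\in N$ with $t(a)=1$. On the
successive quotients of $0\subseteq M\subset N\subset P\subset L$, the operator $\ad a$ acts by
$1,0,1,0$. So $L$ is the sum of its generalized eigenspaces $L_0=Ka\oplus Kx$ and
$L_1=M\oplus Ky$, and $P=Ka\oplus L_1$. We may assume that $\omega(x,y)=1$, and we have
$$
[a,x]=\gamma a,\qquad[a,y]=y+m_0\qquad(\gamma\in K,\ m_0\in M).
$$

We claim that $L_1$ is abelian. For $m\in M$, (\ref{der}) gives $[a,[m,y]]=2[m,y]$. If $p\ne2$,
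this forces $[m,y]=0$. If $p=2$, then $[m,y]=e(m)a$ for a linear form $e$, and
$[m,[m',y]]=[m',[m,y]]$ becomes $e(m')m=e(m)m'$. As $\dim M\ne1$ by (\ref{excl}), $e=0$.

Next, (\ref{der}) gives $(\ad a-1)[x,m]=\gamma m$. Hence $[x,m]\in L_1$. Writing
$[x,m]\equiv s(m)y$ modulo $M$, we obtain
\begin{equation}\label{eq-s}
s(m)m_0=\gamma m .
\end{equation}
In the same way, $(\ad a-1)[x,y]=\gamma(y+m_0)+[x,m_0]-a$. The component of this equality in $L_0$
shows that $[x,y]=a+\beta y+m_1$, with $\beta\in K$ and $m_1\in M$. The component in $L_1$ is
\begin{equation}\label{eq-beta}
\beta m_0=\gamma(y+m_0)+[x,m_0].
\end{equation}
Thus $s(m_0)=-\gamma$. If $\gamma\ne0$, then $m_0\ne0$, and (\ref{eq-s}) gives $M=Km_0$ and
$s(m_0)=\gamma$, contrary to (\ref{excl}). So $\gamma=0$.

Suppose $m_0=0$. Extend $t$ to the ideal $P$ by $t(y)=0$. Then the multiplication has the form
(\ref{B}). Since $t(a)=1$, $t(y)=0$ and $t(Dy)=1$, the forms $t$ and $t\circ D$ are independent,
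and $L$ belongs to $\fB$.

Suppose $m_0\ne0$. By (\ref{eq-s}), $[x,M]\subseteq M$, and by (\ref{eq-beta}),
$[x,m_0]=\beta m_0$. Replacing $x$ by $x-\beta a$, we may assume that $\beta=0$. Then the elements
$a+m_1$, $x+[x,m_1]$, $y$ and the space $M$ satisfy the multiplication table of $\fC(X,m_0)$, where
$X$ is the restriction of $\ad x$ to $M$.
\end{proof}

This completes the proof of Proposition \ref{rank2}.

\section{Kernel of codimension 4}\label{sec-rank4}

\begin{proposition}\label{rank4}
Let $L$ be an $\omega$-Lie algebra with $\rank\omega=4$. Then either $p=2$ and $L$ is of type
$\fU$, or $p=3$ and $L\simeq\fT(q)$ for some $q$.
\end{proposition}

We prove this in three lemmas. By Lemma \ref{plane}, $N=\Ker\omega$ is a subalgebra, so $\rho$ is
defined. Let $A^\dagger$ denote the adjoint of an operator $A$ on the symplectic space $L/N$.

\begin{lemma}
If $p=2$, then $L$ is of type $\fU$. If $p\ne2$, then $p=3$, $N=Kh$ is a line, and $A=\rho(h)$ is
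nonzero, self-adjoint and traceless, with $A^2=q\in K$. If $q=0$, then $\im A=\Ker A$.
\end{lemma}

\begin{proof}
For $w=h\in N$, identity (\ref{four}) becomes
\begin{multline}\label{four-h}
\sum\omega(x,y)[h,z]\\
=\sum\big(\omega([h,x],y)+\omega(x,[h,y])\big)z-\varphi(x,y,z)h ,
\end{multline}
the sums being over the cyclic permutations of $x,y,z$. Reduce this modulo $N$, let $(x,y)$ run
over the two hyperbolic pairs $(e_i,f_i)$ of a symplectic basis, and add the results. Since
$\sum_i\big(\omega(f_i,z)e_i+\omega(z,e_i)f_i\big)=-z$, we get $A=\tr(A)-A-A^\dagger$ for
$A=\rho(h)$. Comparing this with the adjoint equality, we find
$$
A=A^\dagger,\qquad3A=\tr(A)\cdot1 .
$$
If $p\ne3$, then $A$ is a scalar $c$ with $3c=4c$, so $\rho=0$. If $p=3$, then $\tr A=0$.

Let $m\in\Ker\rho$ and $z\in L$. Taking in (\ref{four-h}) a hyperbolic pair $x,y$ orthogonal to
$z$, we see that $[m,z]\in Km$. If $p=2$, then $\Ker\rho=N$, and $L$ is of type $\fU$ by Lemmas
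\ref{ideals} and \ref{perfect}.

Let $p\ne2$. By Lemma \ref{trace}, $\omega$ is not of the form $d\lambda$. Hence $\Ker\rho=0$ by
Lemma \ref{scalar}. Also $N\ne0$, since otherwise $\omega=\frac12d\tau$. So $\rho\ne0$ and $p=3$.

Let $A\in\rho(N)$. All the forms $\omega(A^ix,y)$ are alternating. So every cyclic subspace of $A$
is isotropic, and the minimal polynomial of $A$ has degree $\le2$. The generalized eigenspaces of
$A$ over $\Kb$ are mutually orthogonal, hence of even dimension. As $\tr A=0$, the eigenvalues are
$\mu,\mu,-\mu,-\mu$, and therefore $A^2$ is a scalar. The rank of $A$ is even, so if $A$ is
singular and nonzero, then $A^2=0$ and $\im A=\Ker A$.

For $A,B\in\rho(N)$, the commutator $[A,B]\in\rho(N)$ is both self-adjoint and skew-adjoint, so it
vanishes. Thus $AB=\frac12\big((A+B)^2-A^2-B^2\big)$ is a scalar. If some $A$ is invertible, then
every $B$ lies in $KA^{-1}=KA$. Otherwise $AB=0$ for all $A,B$, so any two nonzero $A,B$ have the
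same $2$-dimensional kernel. Then the alternating forms $\omega(Ax,y)$ and $\omega(Bx,y)$ are
proportional. In both cases $\dim N=1$.
\end{proof}

In the next two lemmas $p=3$, and $h$, $A$, $q$ are as above.

\begin{lemma}
$q\ne0$.
\end{lemma}

\begin{proof}
Suppose $q=0$. Put $D=\ad h$, and let $W\subset L$ be the preimage of the isotropic plane
$\im A=\Ker A$. Then $DL\subseteq W$, and $W$ consists of the vectors which $D$ maps into $Kh$.
Choose a basis $x_1,x_2$ of a complement to $W$ with $D^2x_1=0$, and put $w_i=Dx_i$. Then
$w_1,w_2,h$ is a basis of $W$, and $Dw_1=0$, $Dw_2=gh$ for some $g\in K$. We have
$\omega(w_i,x_i)=0$, and after rescaling $x_2$ we may assume that
$\omega(w_1,x_2)=\omega(x_1,w_2)=1$. By (\ref{der}),
\begin{equation}\label{nilp}
\begin{aligned}
D[w_1,x_2]&=[w_1,w_2]-h,\\
D[x_1,w_2]&=[w_1,w_2]-gw_1-h,\\
D[x_2,w_2]&=-gw_2 .
\end{aligned}
\end{equation}
The element $v=[w_1,x_2]+[x_1,w_2]$ is congruent to $D[x_1,x_2]$ modulo $Kh$, so it lies in $W$.
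Put $Z=Kw_1+Kh$, and write $v\equiv bw_2$ modulo $Z$. Adding the first two equalities in
(\ref{nilp}), we get $gbh=2[w_1,w_2]-gw_1-2h$. Therefore
$$
[w_1,w_2]=-gw_1+ah,\qquad\text{where}\quad gb=2a-2 .
$$
In particular, $[W,W]\subseteq Z$. Returning to (\ref{nilp}), we see that $[w_1,x_2]\equiv-gx_1$
and $[x_2,w_2]\equiv-gx_2$ modulo $W$. Hence, modulo $Z$,
\begin{align*}
J(w_1,w_2,x_2)&\equiv\big(-g[w_1,x_2]+aw_2\big)+g[x_2,w_1]+g[x_1,w_2]\\
&=gv+aw_2\equiv(3a-2)w_2=w_2 .
\end{align*}
But (\ref{jacobi}) gives $J(w_1,w_2,x_2)=-w_2$, a contradiction.
\end{proof}

\begin{lemma}
$L\simeq\fT(q)$.
\end{lemma}

\begin{proof}
As $A$ is invertible, $L=Kh\oplus V$, where $V=[h,L]$. We identify $A$ with the restriction of
$\ad h$ to $V$, and claim that
\begin{equation}\label{beta}
[u,v]=\beta(u,v)h,\qquad\beta(u,v)=-\omega(A^{-1}u,v)\qquad(u,v\in V).
\end{equation}
To prove this we may pass to $\Kb$ and rescale $h$ so that $q=1$. Let $E$ and $F$ be the
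eigenspaces of $A$ for $1$ and $-1$. They are orthogonal, and are spanned by hyperbolic pairs
$e_1,e_2$ and $f_1,f_2$. By (\ref{der}),
$$
[e_1,e_2]=-h+f_0,\qquad[f_1,f_2]=h+e_0,\qquad[e,f]=\kappa(e,f)h
$$
for some $e_0\in E$, $f_0\in F$ and a bilinear form $\kappa$ on $E\times F$. Identity
(\ref{jacobi}) for $e_1,e_2$ and $f\in F$ reduces to
$$
[f_0,f]+\kappa(e_2,f)e_1-\kappa(e_1,f)e_2=0 .
$$
The coefficient of $h$ here is $\omega(f_0,f)$. So $f_0=0$, and then $\kappa=0$. By symmetry
$e_0=0$, and (\ref{beta}) follows.

Over $K$, the space $V$ is a free module of rank $2$ over $C=K[A]\simeq K[z]/(z^2-q)$. Since
$\beta(Au,v)=\beta(u,Av)$, the rule $\Tr(c\,\delta(u,v))=\beta(cu,v)$, $c\in C$, defines a
nondegenerate alternating $C$-bilinear form $\delta$. In a suitable $C$-basis, $\delta$ is the
determinant.
\end{proof}

\section{Large rank}\label{sec-rank6}

\begin{lemma}\label{large}
If $\rank\omega\ge6$ (the rank may be infinite), then $\dim L=6$.
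\end{lemma}

\begin{proof}
Suppose $\dim L\ge7$. By Lemma \ref{plane}, every isotropic plane is a subalgebra. So, for
$x\ne0$, the operator $\ad x$ acts on $x^\perp/Kx$ by a scalar $\theta(x)$. Put $\theta(0)=0$.
Multiplying the elements of any plane $\Pi$ by a vector from $\Pi^\perp\setminus\Pi$, we see that
$\theta$ is linear.

The alternating map $\nu(x,y)=[x,y]-\theta(x)y+\theta(y)x$ vanishes whenever $\omega(x,y)=0$. Thus
for each $x\notin\Ker\omega$ there is $v_x\in L$ with $\nu(x,y)=\omega(x,y)v_x$ for all $y$, and
$v_x=v_y$ if $\omega(x,y)\ne0$. For any $x,x'\notin\Ker\omega$, some $y$ is orthogonal to neither
of them. So $v_x=v$ does not depend on $x$, and
$$
[x,y]=\theta(x)y-\theta(y)x+\omega(x,y)v .
$$
Given $z\in L$, choose a hyperbolic pair $x,y$ orthogonal to it. Substituting the last formula in
(\ref{jacobi}), we get
$$
\theta(v)z+\big(\theta(z)+\omega(v,z)\big)v=z .
$$
Taking $z\notin Kv$ gives $\theta(v)=1$. Taking $z=v$ then gives $v=0$, a contradiction.
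\end{proof}

In dimension $6$ we use the classification of trivectors \cite{R,CH}. Over an algebraically closed
field of any characteristic, an alternating $3$-form with zero radical on a $6$-dimensional space
equals, in a suitable basis $\xi_1,\dots,\xi_6$ of the dual space, one of
\begin{gather}
\xi_1\wedge\xi_2\wedge\xi_3+\xi_4\wedge\xi_5\wedge\xi_6,\label{generic}\\
\xi_1\wedge\xi_2\wedge\xi_6+\xi_2\wedge\xi_3\wedge\xi_4+\xi_3\wedge\xi_1\wedge\xi_5 .\label{tangent}
\end{gather}

\begin{proposition}\label{rank6}
If $L$ is an $\omega$-Lie algebra with $\rank\omega\ge6$, then $p=2$ and $L\simeq\fO(C,H)$ for some
$C$ and $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{large}, $\dim L=6$ and $\omega$ is nondegenerate. By Lemma \ref{ideals}, $L$ is
simple and stays simple over $\Kb$. Since $d\tau=4\omega$, Lemma \ref{trace} shows that $p=2$.

\textit{Step 1. The form $\omega$ is invariant.}
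As $\omega\wedge\omega=0$, multiplying (\ref{four-dual}) by $\omega$ gives
$\omega\wedge\varphi\wedge\xi=0$ for all $\xi$. So $\omega\wedge\varphi=0$. Contract this equality
with $x\in L$, and use (\ref{four-dual}) for $\xi=\omega(x,\cdot)$:
$$
\omega\wedge\big(d\xi+\varphi(x,\cdot,\cdot)\big)=0 .
$$
The only $2$-forms annihilated by $\omega$ are its multiples. Indeed, write
$\omega=\omega_1+\omega_2+\omega_3$ according to a decomposition into three hyperbolic planes. A
monomial with factors from two different planes gets multiplied by the third $\omega_i$. The twelve
monomials so obtained are independent of each other and of the $\omega_i\wedge\omega_j$, while
$\omega\wedge\sum a_i\omega_i=\sum_{i<j}(a_i+a_j)\omega_i\wedge\omega_j$.

Thus there is a linear form $\theta$ such that
$$
\omega([x,y],z)+\omega([z,x],y)=\theta(x)\omega(y,z).
$$
Summing over the cyclic permutations, we get $\theta\wedge\omega=0$, so $\theta=0$. Hence
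$\omega([x,y],z)=\varphi(x,y,z)$. In particular, the radical of $\varphi$ is the center of $L$,
which is zero.

\textit{Step 2. Over $\Kb$, the algebra has the table \eqref{splitO}.}
If $\varphi$ has the form (\ref{tangent}), there is a $3$-dimensional subspace $F$ with
$\varphi(F,F,L)=0$. Then $F$ is abelian, hence isotropic by (\ref{jacobi}). So
$[L,F]\subseteq F^\perp=F$, contrary to simplicity.

Therefore $\varphi$ has the form (\ref{generic}): $L=E\oplus F$, where $\varphi(E,F,L)=0$ and
$\varphi$ is nonzero on each of the $3$-dimensional spaces $E$, $F$. Evaluating
$\omega\wedge\varphi=0$ on two vectors of $E$ and a basis of $F$, we see that $E$ is isotropic.
Likewise $F$ is isotropic. Choose a basis $e_i$ of $E$ with $\varphi(e_1,e_2,e_3)=1$, and let $f_i$
be the dual basis of $F$. By Step 1, $[E,F]=0$, $[e_i,e_j]=f_k$ and $[f_i,f_j]=ce_k$, where
$c=\varphi(f_1,f_2,f_3)$. Identity (\ref{jacobi}) for $e_1,e_2,f_1$ gives $c=1$.

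\textit{Step 3. Descent to $K$.}
Let $C$ be the space of all $T\in\End(L)$ such that $[Tx,y]=[x,Ty]$ for all $x,y$. Its formation
commutes with field extension, so let us compute it over $\Kb$. It contains the projections
$\pi,\bar\pi$ onto $E,F$. Let $T\in C$. For $x\in E$, $y\in F$, the element $[Tx,y]=[x,Ty]$ lies in
$E\cap F=0$, so $T$ preserves $E$ and $F$. Further, $T$ can be moved from any argument of $\varphi$
to any other. Hence $\varphi(Tx,x,y)=\varphi(x,x,Ty)=0$, so every nonzero vector of $E$ or $F$ is
an eigenvector of $T$. Thus $C\otimes\Kb=\Kb\pi\oplus\Kb\bar\pi$.

It follows that $C$ is a quadratic \'etale $K$-algebra, and that $L$ is a free $C$-module of rank
$3$. Define $C$-valued forms $\langle\,,\rangle$ and $\Delta$ on $L$ by requiring, for all
$c\in C$,
$$
\Tr\big(c\langle x,y\rangle\big)=\omega(cx,y),\qquad
\Tr\big(c\,\Delta(x,y,z)\big)=\varphi(cx,y,z).
$$
By (\ref{splitO}), over $\Kb$ they become the standard hermitian form and the determinant in the
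basis $e_i+f_i$. So $L$ has a $C$-basis on which $\Delta=1$, and the Gram matrix $H$ of this basis
is hermitian with determinant $1$. By Step 1, $\langle z,[x,y]\rangle=\Delta(x,y,z)$, and this is
the multiplication of $\fO(C,H)$.
\end{proof}

\section{Isomorphisms}\label{sec-iso}

\begin{proposition}\label{iso}
Algebras from different families among $\fA$, $\fB$, $\fC$, $\fD$, $\fT$, $\fO$ are not isomorphic.
Within these families:
\begin{enumerate}
\item $\fA_\varepsilon(X,Y)\simeq\fA_{\varepsilon'}(X',Y')$ if and only if
$\varepsilon=\varepsilon'$ and the pair $(X',Y')$ is simultaneously similar to some
$(\alpha X+\beta Y,\gamma X+\delta Y)$ with $\alpha\delta-\beta\gamma=1$ (for $\varepsilon=0$), or
to some $(X+\beta Y,Y)$ (for $\varepsilon=1$).
\item $\fB(t,D)\simeq\fB(t',D')$ if and only if there is a linear bijection $g:P\to P'$ with
$t'\circ g=t$ and $g^{-1}D'g=cD+\ad a$ for some $c\in K^\times$, $a\in P$.
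\item $\fC(X,m_0)\simeq\fC(X',m_0')$ if and only if there is a linear bijection $g:M\to M'$ with
$gm_0=m_0'$ and $gXg^{-1}\in K^\times X'$.
\item $\fD(S,M)\simeq\fD(S',M')$ if and only if $\dim M=\dim M'$ and $S\simeq S'$. The latter means
that $G'=(\det g)^{-1}gGg^{\mathsf T}$ for some $g\in GL_3(K)$.
\item $\fT(q)\simeq\fT(q')$ if and only if $q/q'$ is a square in $K$.
\item $\fO(C,H)\simeq\fO(C',H')$ if and only if some isomorphism $C\to C'$ of $K$-algebras takes
$H$ to $g^{\mathsf T}H'\bar g$ with $g\in SL_3(C')$.
\end{enumerate}
\end{proposition}

\begin{proof}
An isomorphism preserves $\omega$, and hence $N=\Ker\omega$ and $N+[N,L]$. The rank of $\omega$
singles out $\fT$ and $\fO$. Among the four series, only the algebras $\fD$ are perfect, and only
in $\fA$ is $N$ an ideal. In $\fB$ we have $N+[N,L]=P$, and every subspace of $P$ is a subalgebra.
In $\fC$ the space $P=N+[N,L]$ equals $Ka\oplus Ky\oplus M$, and its subspace $Ka+Ky$ is not a
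subalgebra. This proves the first assertion.

(i) An isomorphism induces an isomorphism of the $2$-dimensional algebras $L/N$, compatible with
$\omega$ and with the action on $N$. The listed substitutions are exactly the changes of the basis
$x,y$ which preserve the relations $[x,y]=\varepsilon y$ and $\omega(x,y)=1$.

(ii) An isomorphism maps $P$ to $P'$, and the multiplication of $P$ determines $t$. The preimage of
$x'$ is some $cx+a$. The converse is clear.

(iii) An isomorphism $\psi$ respects $N=Ka\oplus M$, $[P,P]=Ky\oplus M$, and their intersection
$M$. As $a$ acts on $M$ as the identity, we have, modulo $M'$,
$$
\psi a\equiv a',\qquad\psi y\equiv cy',\qquad\psi x\equiv\alpha x'+\beta y'+\gamma a' .
$$
The relations $[a,x]=0$ and $[x,y]=a$ give $\beta=\gamma=0$ and $\alpha c=1$. Also
$\psi m_0=[\psi a,\psi y]-\psi y=cm_0'$. So $g=c^{-1}\psi|_M$ satisfies $gm_0=m_0'$ and
$gXg^{-1}=\alpha X'$. Conversely, given such $g$ and $\alpha$, send $a$, $x$, $y$, $m$ to $a'$,
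$\alpha x'$, $\alpha^{-1}y'$, $\alpha^{-1}gm$.

(iv) Since $S$ is simple, $M$ is the largest abelian ideal. The formula for $G'$ is the rule for a
change of basis.

(v) The element $h$ spans $\Ker\omega$, and $\rho(h)^2=q$. So $q$ is determined up to a square.
Rescaling $h$ in the last lemma of \S\ref{sec-rank4} gives the converse.

(vi) Step 3 in the proof of Proposition \ref{rank6} recovers $C$, the hermitian form and the
determinant from the multiplication, and they determine the multiplication in turn.
\end{proof}

In finite dimension, (ii) can be reduced to similarity of a single matrix. Let $k\ge1$,
$\gamma\in K$, and let $T$ be an operator on a finite-dimensional space $R$, possibly zero. Denote
by $\fB_k(\gamma,T)$ the algebra $\fB(t,D)$ for which $P=Ku_0\oplus\dots\oplus Ku_k\oplus R$, the
form $t$ is the coefficient of $u_k$, and
$$
Du_i=u_{i+1}\quad(i<k),\qquad Du_k=\gamma u_k,\qquad D|_R=T .
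$$

\begin{proposition}\label{normal}
Every finite-dimensional algebra of the series $\fB$ is isomorphic to some $\fB_k(\gamma,T)$. One
has $\fB_k(\gamma,T)\simeq\fB_{k'}(\gamma',T')$ if and only if $k=k'$ and, for some
$c\in K^\times$ and $e\in K$, we have $\gamma'=c\gamma+ke$ and $T'$ is similar to $cT+e$.
\end{proposition}

\begin{proof}
Given $t$ and $D$, let $R=\bigcap_{i\ge0}\Ker(t\circ D^i)$ be the largest $D$-invariant subspace of
$\Ker t$. Let $k+1\ge2$ be its codimension, $T=D|_R$, and $\gamma$ the trace of $D$ on $P/R$. For
$\fB_k(\gamma,T)$ this recovers the given data. If $a\in P$ and $e=t(a)$, then $\ad a$ acts on
$\Ker t$ by the scalar $e$, and has trace $ke$ on $P/R$. So replacing $D$ by $cD+\ad a$ preserves
$R$ and $k$, and turns $(\gamma,T)$ into $(c\gamma+ke,cT+e)$.

By Proposition \ref{iso}(ii), it remains to show that $\fB(t,D)\simeq\fB_k(\gamma,T)$. The forms
$t\circ D^i$, $0\le i\le k$, are a basis of $(P/R)^*$. Choose $u$ with $t(D^iu)=0$ for $i<k$ and
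$t(D^ku)=1$. Then the vectors $u_i=D^iu$, $0\le i\le k$, are a basis of $P$ modulo $R$. Put
$a=Du_k-t(Du_k)u_k\in\Ker t$. The operator $D+\ad a$ has the same data $k,\gamma,T$, agrees with
$D$ on $\Ker t$, and has $u_k$ as an eigenvector. So it has the required form.
\end{proof}

\section{Main theorems}\label{sec-main}

Propositions \ref{rank2}, \ref{rank4} and \ref{rank6}, together with the constructions of
\S\S\ref{sec-series} and \ref{sec-exc}, give the classification.

\begin{theorem}\label{main}
Let $K$ be any field, of characteristic $p\ge0$. An algebra $L$ over $K$, of finite or infinite
dimension, is a non-Lie $\omega$-Lie algebra if and only if one of the following holds:
\begin{enumerate}
\item $L$ is isomorphic to some $\fA_\varepsilon(X,Y)$, $\fB(t,D)$, $\fC(X,m_0)$ or $\fD(S,M)$.
\item $p=3$, and $L$ is isomorphic to one of the $5$-dimensional algebras $\fT(q)$.
\item $p=2$, and $L$ is isomorphic to one of the $6$-dimensional algebras $\fO(C,H)$.
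\item $p=2$, and $L$ is a $4$-dimensional non-Lie anticommutative algebra in which $\tr\ad x=0$ for
all $x$, or an abelian extension of such an algebra.
\end{enumerate}
The isomorphisms between the algebras in {\rm(i)--(iii)} are described by Propositions
{\rm\ref{iso}} and {\rm\ref{normal}}.
\end{theorem}

For example, let $K=\mathbb C$ and $\dim L=4$. The series $\fA$ gives two algebras and a
one-parameter family, $\fB$ gives three algebras, and $\fC$ gives one. By the list of
$3$-dimensional algebras recalled in \cite{CZ}, $\fD$ gives two algebras and a one-parameter
family. The total of eight algebras and two families agrees with \cite[Theorem 1.2]{CZ}.

We can now replace the bound $3$ of \cite[Theorem 1]{Z} by the best possible one.

\begin{theorem}
A non-Lie $\omega$-Lie algebra has an abelian subalgebra of codimension at most $2$ if $p\ne2,3$,
at most $3$ if $p=3$, and at most $4$ if $p=2$. In these three cases $\rank\omega$ is at most $2$,
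$4$ and $6$ respectively. Each bound is attained over every field of the characteristic in
question.
\end{theorem}

\begin{proof}
The assertions about the rank follow from Theorem \ref{main}. Abelian subalgebras of codimension
$2$ are $M$ in $\fA$, $\Ker t$ in $\fB$, $Ky\oplus M$ in $\fC$, and $Ks\oplus M$ in $\fD$, where
$0\ne s\in S$ and $\tau(s)=0$. The last construction, with $\lambda$ in place of $\tau$, gives
codimension $3$ in type $\fU$ (if $M=0$, take any line). In $\fT(q)$ and $\fO(C,H)$, the $C$-span
of a standard basis vector is an abelian subalgebra of dimension $2$.

Conversely, in a perfect $3$-dimensional algebra no two independent elements commute, so in $\fD$
the codimension is at least $2$. In $\fT(q)$, an element outside $C^2$ commutes with no nonzero
element of $C^2$, and an abelian subspace of $C^2$ is isotropic for the nondegenerate form
$\Tr\det$. So abelian subalgebras have dimension $\le2$. The same is true of $\fO(C,H)$: by
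(\ref{splitO}), over $\Kb$ the projections of an abelian subalgebra to $E$ and to $F$ have
dimension $\le1$.
\end{proof}

\begin{theorem}\label{simple}
A non-Lie $\omega$-Lie algebra without nonzero solvable ideals is finite-dimensional. It is either
perfect of dimension $3$, or isomorphic to some $\fT(q)$ or $\fO(C,H)$, or a $4$-dimensional
algebra of type $\fU$. The dimensions of simple non-Lie $\omega$-Lie algebras over $K$ are exactly
$3$ if $p\ne2,3$; $3$ and $5$ if $p=3$; and $3$, $4$ and $6$ if $p=2$.
\end{theorem}

\begin{proof}
In every other case of Theorem \ref{main}, $M$ or $P$ is a nonzero solvable proper ideal. The
listed dimensions are realized by $\fD(S,0)$, by Propositions \ref{T} and \ref{O}, and by the
algebra (\ref{example}).
\end{proof}

Here ``solvable'' cannot be replaced by ``abelian'', so semisimplicity in \cite[Theorem 2]{Z} has
to be understood in the former sense. Indeed, take $\fB_k(\gamma,T)$ with $R=0$, which has
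dimension $k+2$. An ideal not contained in $\Ker t$ contains some $a\in P$ with $t(a)\ne0$, and
hence the whole nonabelian subalgebra $P$. An ideal contained in $\Ker t$ is $D$-invariant, and
hence zero.

\section{Further questions}\label{sec-quest}

Case (iv) of Theorem \ref{main} is explicit, in that the $4$-dimensional algebra, the form
$\lambda$ and the cocycle $c$ are found in turn by solving linear equations. However, it overlaps
with case (i), and we have not reduced it to normal forms.

\begin{question}
What are the isomorphism classes of algebras of type $\fU$ over an algebraically closed field?
\end{question}

The multiplications on $K^4$ with $\tau=0$ form a vector space of dimension $20$, while
$\dim GL_4=16$. So the answer involves at least four parameters.

\begin{question}
Is there an analog of Theorem \ref{main} for $\omega$-Lie superalgebras?
\end{question}

This is the part of \cite[Question 3]{Z} which the present paper leaves untouched.

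\end{document}
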